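# A short proof that the Gaussian permanent estimator concentrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedland, Rider and Zeitouni proved that the Gaussian determinant estimator approximates the permanent of an $n\times m$ matrix with entries in $[a,b]\subset(0,\infty)$ within a factor $e^{o(n)}$. We give a short, self-contained proof from multilinearity of the determinant and one Gaussian integration by parts. The same proof improves the factor to $n^{O(1)}$, which is the correct order. A separate final section uses the method to prove a conjecture of Costello and Vu for entries with bounded fourth moments.

## 1. Introduction

Let $1\le m\le n$, and let $A=(a_{ij})$ be an $n\times m$ matrix with entries in $[a,b]$, where $0<a\le b$. Its permanent is
$$\operatorname{per}A=\sum_\sigma\prod_{j=1}^m a_{\sigma(j)j},$$
where $\sigma$ runs over the injections from $\{1,\dots,m\}$ to $\{1,\dots,n\}$. Let the $x_{ij}$ be independent $N(0,1)$ variables, and put
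$$X=(\sqrt{a_{ij}}\,x_{ij}),\qquad W=\frac{\det(X^\top X)}{\operatorname{per}A}.$$
The main theorem of Friedland, Rider and Zeitouni [4, Theorem 2.1] states that, for every $\delta>0$,
$$\lim_{n\to\infty}\ \sup_{m\le n}\ \sup_{A\in[a,b]^{n\times m}}\mathbb P\big(|\log W|>\delta n\big)=0.\tag{1}$$

### Previous work

The estimator is due to Godsil and Gutman [5], who used random signs. Barvinok [2] introduced the Gaussian version. He proved that $|\log W|=O(n)$ with high probability for all nonnegative square matrices with positive permanent.

For entries in $[a,b]$, the known high-probability bounds compare with ours as follows.

| Source | Shape | Bound on $\lvert\log W\rvert$ |
|---|---|---|
| Friedland–Rider–Zeitouni [4] | $m\le n$ | $o(n)$ |
| Costello–Vu [3] | $m=n$ | $O(n^{2/3}\log n)$ |
| Rudelson–Zeitouni [7] | $m=n$ | $\sqrt n\,(\log n)^{O(1)}$ |
| This paper | $m\le n$ | $O(\log n)$ |

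Costello and Vu also treat bounded non-Gaussian entries, and they conjecture the bound $O(\log n)$. Rudelson and Zeitouni also treat many matrices with zero entries, which we do not consider.

These are the proofs of (1), or of its square case, that I know. All three truncate the logarithm, apply concentration of measure to the spectrum, and then remove the truncation by estimating small singular values. Finer spectral information is available from local laws [1], whose proofs are much longer.

### What is new

We prove (1) without concentration of measure, truncation, or any estimate on the singular values of $X$. The proof gives the following stronger statement.

**Theorem 1.** *Let $\kappa=(b/a)^2$ and $H=\sum_{r=n-m+1}^n 1/r$. Then*
$$\mathbb E\,W=1\qquad\text{and}\qquad \mathbb E\,W^{-1/4}\le e^{\kappa H}.$$
*Consequently, for every $t>0$,*
$$\mathbb P\big(|\log W|>t\big)\le e^{-t}+e^{\kappa H-t/4}.\tag{2}$$

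Since $H\le1+\log n$, taking $t=\delta n$ gives (1), with an exponentially small probability.

We follow Barvinok [2] in integrating out one column at a time, so that each step is a positive semidefinite Gaussian quadratic form. In his setting a form may have rank one, and each step can then lose a constant factor.

The new ingredient is Lemma 2. It shows that when $r$ columns remain, no eigenvalue of the form exceeds $\kappa/r$ times its trace. The step then loses only a factor $1+\kappa/r$.

Section 2 contains the whole proof. Sections 3 and 4 give further consequences and are not needed for (1).

## 2. The proof

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\preceq$ for the positive semidefinite order. Given $v_1,\dots,v_n\in\mathbb R^n$, let $\Delta=\det(v_1,\dots,v_n)$. Let $\Delta_j(u)$ be the same determinant with $v_j$ replaced by $u$.

**Lemma 2.** *Let $v_1,\dots,v_{k-1}$ be fixed. Let $v_k,\dots,v_n$ be independent centered Gaussian vectors whose covariance matrices satisfy $I\preceq B_j\preceq bI$. Then, for every $u\in\mathbb R^n$,*
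$$\mathbb E\,\Delta_k(u)^2\le\frac{b\,|u|^2}{n-k+1}\,\mathbb E\,\Delta^2 .$$

*Proof.* We may assume $|u|=1$, so that $B_j-uu^\top\succeq0$. For $j\ge k$ we can therefore realize $v_j$ as $w_j+g_ju$, where all the $w_j\sim N(0,B_j-uu^\top)$ and $g_j\sim N(0,1)$ are independent.

A determinant with two columns equal to $u$ vanishes. Hence $\Delta_j(u)$ does not depend on $g_k,\dots,g_n$, and
$$\Delta=\det(v_1,\dots,v_{k-1},w_k,\dots,w_n)+\sum_{j=k}^n g_j\,\Delta_j(u).$$
The terms on the right are orthogonal in $L^2$, so
$$\mathbb E\,\Delta^2\ge\sum_{j=k}^n\mathbb E\,\Delta_j(u)^2.\tag{3}$$

Now fix $j>k$. The determinant with $u$ in position $k$ and $y$ in position $j$ is a linear function $\langle z,y\rangle$ of $y$. The vector $z$ is independent of $v_j$ and $v_k$. We have $\Delta_k(u)=\langle z,v_j\rangle$, and swapping the two columns gives $\Delta_j(u)=-\langle z,v_k\rangle$. Therefore
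$$\mathbb E\,\Delta_k(u)^2\le b\,\mathbb E|z|^2\le b\,\mathbb E\,\Delta_j(u)^2 .$$
As $b\ge1$, each of the $n-k+1$ terms in (3) is at least $\mathbb E\,\Delta_k(u)^2/b$. ∎

**Lemma 3.** *Let $Q\succeq0$ have trace $1$, and let $g$ be a standard Gaussian vector. Then $R=g^\top Qg$ satisfies $\mathbb E\,R^{-1/4}\le1+\|Q\|$.*

*Proof.* By rotation invariance we may take $R=\sum_i\lambda_ig_i^2$, where $\sum_i\lambda_i=1$ and $0\le\lambda_i\le\lambda:=\|Q\|\le1$. Put $S=R+\eta$ with $\eta>0$.

Apply the identity $\mathbb E[g_if(g)]=\mathbb E[\partial_if(g)]$ to $f=\lambda_ig_iS^{-1/4}$, and sum over $i$:
$$\mathbb E\big[RS^{-1/4}\big]=\mathbb E\,S^{-1/4}-\frac12\,\mathbb E\Big[S^{-5/4}\sum_i\lambda_i^2g_i^2\Big]\ge\Big(1-\frac\lambda2\Big)\mathbb E\,S^{-1/4}.$$
The left side is at most $\mathbb E\,R^{3/4}\le(\mathbb E R)^{3/4}=1$. Thus $\mathbb E\,S^{-1/4}\le(1-\lambda/2)^{-1}\le1+\lambda$. Let $\eta\downarrow0$ and use monotone convergence. ∎

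**Proof of Theorem 1.** Dividing $A$ by $a$ does not change $W$, so we assume $a=1$ and $\kappa=b^2$.

By Cauchy–Binet, $\det(X^\top X)$ is the sum of the squares of the $m\times m$ minors of $X$. The monomials $\prod_jX_{\sigma(j)j}$ in these minors are orthogonal in $L^2$. Hence $\mathbb E\det(X^\top X)=\operatorname{per}A$, that is, $\mathbb E\,W=1$.

Complete $X$ to a square matrix by appending $n-m$ independent standard Gaussian columns. The columns of this matrix are $v_j=D_jx_j$, where the $x_j$ are independent standard Gaussian vectors and $D_j$ is diagonal with $I\preceq D_j^2\preceq bI$. They are almost surely linearly independent, so
$$M_k=\mathbb E\big[\Delta^2\mid v_1,\dots,v_k\big],\qquad 0\le k\le n,$$
is a strictly positive martingale.

Let $d_j$ be the distance from $v_j$ to the span of $v_1,\dots,v_{j-1}$. By the base-times-height formula, $\Delta^2=\det(X^\top X)\prod_{j>m}d_j^2$. For $j>m$, the conditional mean of $d_j^2$ given the earlier columns is $n-j+1$. Hence $M_m=(n-m)!\det(X^\top X)$, and
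$$W=\frac{M_m}{M_0}=\prod_{k=1}^mR_k,\qquad\text{where }R_k=\frac{M_k}{M_{k-1}}.$$

Condition on $v_1,\dots,v_{k-1}$. Then $q(u)=\mathbb E\,\Delta_k(u)^2$ is a positive semidefinite quadratic form in $u$, and $M_k=q(D_kx_k)$. It follows that
$$R_k=x_k^\top Q_kx_k,\qquad Q_k\succeq0,\qquad \operatorname{tr}Q_k=1,\qquad\|Q_k\|\le\frac{b^2}{n-k+1},\tag{4}$$
where $Q_k$ depends only on $v_1,\dots,v_{k-1}$. The trace is $1$ because $R_k$ has conditional mean $1$. The norm bound follows from Lemma 2 and $|D_kx|^2\le b|x|^2$.

Lemma 3 now gives
$$\mathbb E\big[R_k^{-1/4}\mid v_1,\dots,v_{k-1}\big]\le 1+\frac{\kappa}{n-k+1}\le e^{\kappa/(n-k+1)}.$$
Applying this for $k=m,m-1,\dots,1$ yields $\mathbb E\,W^{-1/4}\le e^{\kappa H}$. Markov's inequality, applied to $W$ and to $W^{-1/4}$, gives (2). ∎

This completes the proof of (1).

## 3. Immediate consequences

**The order $\log n$ is optimal.** By (2), $|\log W|\le5\kappa\log n$ with probability tending to one. For the square all-ones matrix, $W=n^{-1+o(1)}$ with probability tending to one [3, Section 1].

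**Strictly rectangular matrices have bounded error.** If $m\le\theta n$ with $\theta<1$, then $H\le\log\frac1{1-\theta}$. By (2), $(\log W)/s_n\to0$ in probability, uniformly in $A$, for every sequence $s_n\to\infty$.

**Polynomially many samples suffice.** By (4), the conditional mean of $R_k^2$ is
$$1+2\operatorname{tr}Q_k^2\le1+\frac{2\kappa}{n-k+1}.$$
Hence $\mathbb E\,W^2\le e^{2\kappa H}\le(en)^{2\kappa}$. By Chebyshev's inequality, the average of $N$ independent copies of $W$ differs from $1$ by more than $\varepsilon$ with probability at most $(en)^{2\kappa}/(N\varepsilon^2)$.

The last two statements are the analogues, for all matrices with entries in $[a,b]$, of Propositions 4.1 and 4.2 of [4] on the all-ones matrix. This answers the question raised at the end of Section 4 of that paper.

## 4. A supplement: non-Gaussian entries

Costello and Vu [3, Section 1] made the following conjecture. If $V$ is an $n\times n$ matrix with independent centered entries whose variances lie between two positive constants, then $|\det V|$ and $(\det V)^2$ are within a factor $n^{O(1)}$ of their means with probability tending to one.

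We prove this for entries with bounded fourth moments, which covers the Godsil–Gutman estimator. We then show that no lower moment suffices.

**Theorem 4.** *For every $K\ge1$ there is a constant $C$ with the following property. Let $V$ be an $n\times n$ matrix with independent real entries satisfying $\mathbb E V_{ij}=0$, $\mathbb EV_{ij}^2\ge1$ and $\mathbb EV_{ij}^4\le K$. Then, for $p=1,2$,*
$$\mathbb P\Big(n^{-C}\le\frac{|\det V|^p}{\mathbb E|\det V|^p}\le n\Big)\longrightarrow1\qquad(n\to\infty),$$
*uniformly over such matrices.*

In this section $c,C>0$ depend only on $K$ and may change from line to line. Unlike Section 2, this section quotes two substantial results.

**(T)** (Talagrand [8].) Let $Y$ have independent coordinates in $[-T,T]$. Let $f$ be convex and $\ell$-Lipschitz, and let $\mu$ be a median of $f(Y)$. Then
$$\mathbb P(|f(Y)-\mu|\ge t)\le4e^{-t^2/(16T^2\ell^2)}.$$

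**(D)** (Livshyts–Tikhomirov–Vershynin [6, Theorem 1.2], special case.) Suppose an $n\times n$ matrix has independent entries $\xi$, each satisfying $\mathbb E\xi^2\le K'$ and $\sup_u\mathbb P(|\xi-u|<1)\le\rho<1$. For $n\ge n_0$ and $\varepsilon\geq 0$, any given column is within distance $\varepsilon$ of the span of the others with probability at most $C'\varepsilon+2e^{-c'n}$. Here $n_0,C',c'>0$ depend only on $K'$ and $\rho$.

Statement (D) applies to $2V$. Indeed, $\mathbb E(V_{ij}-u)^2\ge1+u^2$ and $\mathbb E(V_{ij}-u)^4\le8K(1+u^2)^2$. The Paley–Zygmund inequality then gives $\mathbb P(|V_{ij}-u|\ge1/2)\ge c$ for all $u$.

The next lemma replaces Lemma 3.

**Lemma 5.** *Let $x$ have independent coordinates with mean $0$, variance $1$ and fourth moment at most $K$. Let $Q\succeq0$ have trace $1$ and norm at most $\lambda$. Then $R=x^\top Qx$ satisfies*
$$\mathbb E(R-1)^2\le C\lambda,\qquad\mathbb P(R<1/16)\le Ce^{-c/\lambda}.$$

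*Proof.* We have $\operatorname{tr}Q^2\le\lambda$, so
$$\mathbb E(R-1)^2=\sum_iQ_{ii}^2(\mathbb Ex_i^4-1)+2\sum_{i\ne j}Q_{ij}^2\le(K+2)\lambda.$$

For the second bound we may assume that $\lambda$ is small in terms of $K$. For $T\ge1$ we have $\mathbb E[(1+|x_i|+x_i^2)\mathbf 1_{|x_i|>T}]\le3K/T^2$. We can therefore choose $T=T(K)$ so that, for all $i$,
$$\mathbb P(|x_i|\le T)\ge\tfrac34,\qquad\operatorname{Var}\big(x_i\,\big|\,|x_i|\le T\big)\ge\tfrac12.$$

Let $J=\{i:|x_i|\le T\}$. By Hoeffding's inequality, $\sum_{i\in J}Q_{ii}\ge1/2$ except with probability at most $e^{-1/(8\lambda)}$. Condition on such a set $J$ and on $(x_i)_{i\notin J}$. The remaining coordinates are independent and lie in $[-T,T]$.

The function $f=|Q^{1/2}x|=\sqrt R$ of these coordinates is convex and $\sqrt\lambda$-Lipschitz. Its conditional second moment is at least $\frac12\sum_{i\in J}Q_{ii}\ge\frac14$. Integrating (T) gives $\|f-\mu\|_{L^2}\le8T\sqrt\lambda$ for a conditional median $\mu$, so $\mu\ge3/8$ when $\lambda$ is small. By (T) again, the conditional probability that $f<1/4$ is at most $4e^{-c/\lambda}$. ∎

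**Proof of Theorem 4.** The upper bounds follow from Markov's inequality. Since $\mathbb E|\det V|\le(\mathbb E(\det V)^2)^{1/2}$, it suffices to prove the lower bound for $p=2$.

Write the columns of $V$ as $v_j=D_jx_j$, where $D_j$ is the diagonal matrix of standard deviations. Then $x_j$ satisfies the assumptions of Lemma 5, and $I\preceq D_j^2\preceq bI$ with $b=\sqrt K$. Define $M_k$ and $d_j$ as in Section 2.

By multilinearity and independence, both expectations in Lemma 2 depend on the random columns only through their covariance matrices. The lemma therefore remains valid here, and $M_k=M_{k-1}R_k$ with $R_k$ as in (4). If $M_{k-1}=0$, then $M_k=0$ almost surely, and we take $Q_k=I/n$.

Put $L=\lfloor\sqrt{\log n}\rfloor$ and $m=n-L$.

*The first $m$ columns.* Let $Y_k=\log\max(R_k,1/16)$. For $y\ge1/16$ we have
$$|\log y|\le16|y-1|,\qquad \log y\ge1-\frac1y\ge(y-1)-16(y-1)^2.$$
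Hence $|Y_k|\le16|R_k-1|$ and $Y_k\ge(R_k-1)-16(R_k-1)^2$. By (4) and Lemma 5,
$$\mu_k:=\mathbb E[Y_k\mid v_1,\dots,v_{k-1}]\ge-\frac{C}{n-k+1},\qquad\mathbb EY_k^2\le\frac C{n-k+1}.$$

The martingale sum $\sum_{k\le m}(Y_k-\mu_k)$ thus has variance at most $C\log n$. By Chebyshev's inequality it is at least $-\log n$ with probability $1-o(1)$. On that event, $\sum_{k\le m}Y_k\ge-C\log n$.

Lemma 5 also shows that $Y_k=\log R_k$ for all $k\le m$, except with probability at most $\sum_{r>L}Ce^{-cr}=o(1)$. Therefore
$$M_m\ge n^{-C}M_0\quad\text{with probability }1-o(1).\tag{5}$$

*The last $L$ columns.* Let $G_j$ be the Gram determinant of $v_1,\dots,v_j$, so that $G_j=G_{j-1}d_j^2$ and $G_n=(\det V)^2$. We have
$$\mathbb E[G_j\mid v_1,\dots,v_{j-1}]\le b(n-j+1)G_{j-1},$$
with both sides zero when $G_{j-1}=0$. Hence $M_m\le(bL)^LG_m$.

Each $d_j$ is at least the distance from $v_j$ to the span of all the other columns. By (D), $d_j\ge L^{-2}$ for all $j>m$, except with probability at most $L(CL^{-2}+2e^{-cn})=o(1)$. When these bounds hold and $n$ is large,
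$$(\det V)^2\ge L^{-4L}G_m\ge(bL^5)^{-L}M_m\ge M_m/n.$$
Together with (5) and $M_0=\mathbb E(\det V)^2$, this proves the theorem. ∎

**No lower moment suffices.** Fix $2\le s<4$ and put $\tau=1/(n^2\log n)$. Let the entries of $V$ be independent and symmetric, with absolute value $\tau^{-1/s}$ with probability $\tau$, and absolute value $1$ otherwise. Then $\mathbb E|V_{ij}|^s\le2$, and the variance $1-\tau+\tau^{1-2/s}$ lies in $[1,2]$. Thus
$$\mathbb E(\det V)^2=n!\,\big(1-\tau+\tau^{1-2/s}\big)^n=n!\,\exp\big(n^{4/s-1-o(1)}\big).$$

With probability $1-o(1)$ all entries are $\pm1$, and given this event $(\det V)^2$ has mean $n!$. So $(\det V)^2\le n\cdot n!$ with probability $1-o(1)$, which is smaller than its mean by more than any power of $n$.

The exponent $4$ in Theorem 4 is therefore optimal. In particular, if the laws of the entries may depend on $n$, variance bounds alone do not suffice for the Costello–Vu conjecture.
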